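\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Z{\mathbb{Z}}
\begin{document}

\title{A power law for multistability in coupled quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the attracting periodic orbits of two convexly coupled quadratic maps at the Feigenbaum point. For every sufficiently small coupling $\epsilon$ there are at least $c\,\epsilon^{-\gamma}$ of them, where $\gamma=\log 2/\log\delta=0.4498\ldots$ and $\delta$ is Feigenbaum's constant. The earlier estimate was numerical and logarithmic in $1/\epsilon$. We prove matching upper bounds for all attracting cycles in a fixed open region, and for those of period $O(\epsilon^{-\gamma})$ in the whole phase space. A ring of $N$ maps, with $N$ a multiple of 4, has at least $(c\,\epsilon^{-\gamma})^{N-1}$ sinks, with constants independent of $N$.
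\end{abstract}

\section{Introduction}

When many attractors coexist, one would like to know how their number depends on the parameters. Near homoclinic tangencies there may be infinitely many sinks \cite{New}, but the parameters for which this happens are hard to locate. In weakly dissipative maps, large numbers of sinks are observed as the dissipation decreases \cite{FGHY}.

Another source of coexisting attractors is the weak coupling of period-doubling systems. Two copies of a stable cycle of period $2^p$ can be combined with $2^p$ phase lags, and each combination survives a small coupling. This phase multistability has been studied numerically and experimentally \cite{VSBA,BPS}. At the accumulation point of the cascade the argument fails, because every cycle of the uncoupled system is repelling. Any stable cycle must then be stabilized by the coupling itself. Renormalization studies of coupled maps at this point have concentrated on orbits near the diagonal \cite{Kuz,Kim}.

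Stabilization at the Feigenbaum point was found in \cite{CVS} and examined by Carvalho, Fernandez and Vilela Mendes \cite{CFV}. From numerical continuation of phase-shifted orbits, they estimated that $k$ stable cycles coexist when
\[
0<\epsilon\lesssim\exp(-0.99-1.22\,k).
\]
Their heuristic explanation is that convex coupling moves orbits backwards along the cascade. We know of no later proof that the number of stable cycles tends to infinity, and of no better estimate.

Here we prove that $k$ attracting cycles coexist whenever
\[
0<\epsilon\le c\,k^{-\log\delta/\log 2}=c\,k^{-2.223\ldots}.
\]
We also prove upper bounds with the same exponent, and a version for rings of maps. The statements are Theorems \ref{T1}--\ref{T3} in Section 7.

The proof makes the heuristic of \cite{CFV} precise. We regard each map as driven by the other, and show that under renormalization this drive becomes a shift of the parameter. The shift depends on the phase lag. It is negative for lags 2-adically close to $\pm1$, and these form a positive proportion of all lags.

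Several tools have precedents. Renormalization of forced maps goes back to work on noise \cite{VSK} and on periodic driving \cite{KP}, and it was noted in \cite{IK} that a drive of period $2^k$ preserves Feigenbaum scaling. Sums like those that measure the shift occur in transversality arguments \cite{Tsu}. Invariant cones for the linearized doubling operator at its fixed point are due to Eckmann and Epstein \cite{EE}. We need a cone along the whole renormalization orbit of the quadratic map.

\section{Coupled quadratic maps}

Let $f(x)=1-\mu x^2$, where $\mu\in(1.4011,1.4012)$ is the Feigenbaum parameter. For a stochastic $N\times N$ matrix $M$, define $F_\epsilon$ by
\begin{equation}\label{cml}
\bar x_i=f(x_i)+\epsilon\Big(\sum_l M_{il}f(x_l)-f(x_i)\Big),\qquad 1\le i\le N.
\end{equation}
The system of \cite{CFV} has $N=2$ and $M_{12}=M_{21}=1$. We count cycles in $[-1,1]^N$. A cycle is \emph{attracting} if it is asymptotically stable, and is a \emph{sink} if all its multipliers lie inside the unit circle.

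Put $c_t=f^t(0)$ and $f_k(x)=f^{2^k}(c_{2^k}x)/c_{2^k}$. Each $f_k$ is an even unimodal map of $[-1,1]$ with $f_k(0)=1$. With $\lambda_k=-f_k(1)$ and $b_k=f_k(\lambda_k)$,
\[
f_{k+1}(x)=-\lambda_k^{-1}f_k(f_k(\lambda_kx)),\qquad 0<\lambda_k<b_k,\qquad f_k(b_k)=\lambda_k\lambda_{k+1}.
\]
We use the following results \cite{Lan,EW,Lyu}; see also \cite{BGM} for validated enclosures.

\begin{itemize}
\item[(F1)] On a complex neighbourhood of $[-1,1]$, $f_k$ converges exponentially to a solution $g$ of $g(z)=-\alpha g(g(\lambda z))$. Here $\alpha=1/\lambda=2.5029\ldots$, $g''(0)=-3.055\ldots$, and $g$ has negative Schwarzian derivative.
\item[(F2)] The maps $z\mapsto\lambda z$ and $z\mapsto g(\lambda z)$ send $\Omega=\{|z^2-1|<5/2\}$ into a compact subset of $\Omega$. On the even bounded holomorphic functions on $\Omega$ with value 1 at 0, the doubling operator has a compact derivative at $g$. Its spectrum lies inside the unit circle, except for the simple eigenvalue $\delta=4.6692\ldots$
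\item[(F3)] The quadratic family crosses the stable manifold of $g$ transversally. The local unstable manifold crosses the real hybrid classes transversally. Its real maps are therefore conjugate to maps $1-\mu'x^2$, with $\mu'$ strictly monotone along it.
\end{itemize}

We also use the classical description of the cascade \cite{dMvS}. For $\mu'<\mu$, the chain recurrent set consists of finitely many cycles. All are repelling except one, which is a sink or has multiplier $-1$. For $f$, let $J_m$ be the union of the disjoint, cyclically permuted intervals with endpoints $c_t$ and $c_{t+2^m}$, $1\le t\le2^m$. The chain recurrent set outside $J_m$ consists of repelling cycles of periods $1,2,\dots,2^{m-1}$. The same holds for $g$. Finally, $t\mapsto c_t$ extends to a homeomorphism $X$ from the 2-adic integers $\Z_2$ onto the Feigenbaum attractor.

The letter $C$ denotes constants independent of $\epsilon$, $N$, $M$, the level of renormalization, the forcing and the phases.

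\section{The renormalized maps}

The cone used in Section 5 requires every $f_k$ to be concave.

\begin{lemma}\label{shape}
For every $k$, the function $\nu_k(x)=xf_k''(x)/f_k'(x)$ satisfies $0\le\nu_k\le1$ on $[0,1]$. In particular $f_k$ is concave, and $|f_k'|>1$ on $[b_k,1]$.
\end{lemma}

\begin{proof}
Write $f_k(x)=\Phi_k(y)$ with $y=x^2$. The map $\Phi_k$ is a composition of affine maps and monotone branches of $f$. Its Schwarzian derivative is thus nonpositive, so $Q_k=|\Phi_k'|^{-1/2}$ is convex. We have $\nu_k=1-4yQ_k'/Q_k$, and $\nu_k\le1$ means that $\Phi_k$ is convex.

Clearly $\nu_0=1$. Assume the claim for $k$ and drop this index. Then $0\le Q'(y)\le Q'(1)\le Q(1)/4$, so $Q(y)\ge Q(1)(3+y)/4$ and
\[
0\le Q'/Q\le1/(3+y).
\]
It follows that $(yQ'/Q)'\ge(Q'/Q)(1-yQ'/Q)\ge0$, so $\nu$ is nonincreasing. It also follows that $(3+y)^2|\Phi'(y)|$ is nondecreasing. Comparing the integrals of $|\Phi'|$ and $(3+y)^{-2}$ gives
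\begin{equation}\label{mob}
1-\Phi(y)\le(1+\lambda_k)\frac{4y}{3+y}.
\end{equation}
By the chain rule, with $u=\lambda_kx$,
\begin{equation}\label{nu}
\nu_{k+1}(x)=\nu(u)-E(u)\,\nu(f_k(u)),\qquad E(u)=\frac{u|f_k'(u)|}{f_k(u)}.
\end{equation}
Hence $\nu_{k+1}\le1$ and $\Phi_{k+1}$ is convex. Therefore
$\lambda_{k+1}<b_{k+1}\le1-(1+\lambda_{k+1})\lambda_{k+1}^2$, which forces $\lambda_{k+1}<0.55$. Convexity of $\Phi$ gives
\[
0.55\lambda_k>f_k(b_k)\ge1-\frac{(1-b_k)b_k^2}{\lambda_k^2}\ge1-\frac4{27\lambda_k^2}.
\]
The function $s^2(1-0.55s)$ increases on $[0,1]$ and exceeds $4/27$ at $s=0.45$. So $\lambda_k<0.45$ and $f_k(b_k)<1/4$. By (\ref{mob}),
\[
f_k(2/3)\ge1-1.45\cdot16/31>1/4,
\]
and thus $b_k>2/3$. For $u\le\lambda_k$, convexity of $\Phi$ now gives $E(u)\le2(1-f_k(u))/f_k(u)\le1$. Since $f_k(u)>u$ and $\nu$ is nonincreasing, (\ref{nu}) yields $\nu_{k+1}\ge0$.

Finally, concavity gives $|f_k'(b_k)|\ge(b_k-\lambda_k\lambda_{k+1})/(b_k-\lambda_k)>1$.
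\end{proof}

In the limit, $g$ is concave and $|g'(x)|\le|g''(0)x|$ on $[-1,1]$. As $\lambda^2|g''(0)|<0.49$, the map $x\mapsto g(\lambda x)$ sends $[-1,1]$ into $[3/4,1]$, with derivative less than $0.49$ in modulus. Differentiating the functional equation twice at 0 gives $g'(1)=-\alpha$, so $|g'|\le\alpha$ on $[-1,1]$.

Let $D$ be the complex $\rho$-neighbourhood of $[-1,1]$, and $D'$ the closed $(2\rho/3)$-neighbourhood of $[3/4,1]$. We work with even bounded holomorphic functions on $D$ and the supremum norm. Choose $\rho$, and then a ball $\mathcal V$ around $g$, so small that ${\rm Re}\,z>0.7$ on $D'$ and, for $\phi\in\mathcal V$,
\begin{equation}\label{dom}
\phi(\lambda D)\subset D',\qquad \lambda|\phi'|\le\tfrac12\ \text{on }\lambda D,\qquad|\phi'|\le2.55\ \text{on }D'.
\end{equation}
Define $R(\phi,\chi)(z)=-\alpha\chi(\phi(\lambda z))$ and $R\phi=R(\phi,\phi)$. Since $3.55\alpha<9$, we have on $\mathcal V$
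\begin{equation}\label{nine}
\|R(\phi,\chi)-R(\tilde\phi,\tilde\chi)\|\le9\max(\|\phi-\tilde\phi\|,\|\chi-\tilde\chi\|).
\end{equation}

The compact operator $A=DR(g)$ has the simple eigenvalue $\delta$, and the rest of its spectrum lies in the closed unit disc. Indeed, freezing the scaling factor only adds to (F2) the eigenvalue 1, with eigenvector $g-zg'$. Passing from $\Omega$ to $D$ does not change the nonzero spectrum. This is because the two maps in (F2) contract the hyperbolic metric of $\Omega$ and preserve $[-1,1]$, so their long compositions send $\Omega$ into $D$.

In the equivalent norm $\|v\|_*=\sup_{m\ge0}\delta^{-m}\|A^mv\|$ we thus have, after shrinking $\mathcal V$,
\begin{equation}\label{del}
\|R\phi-R\chi\|_*\le\delta\big(1+C\|\phi-g\|+C\|\chi-g\|\big)\|\phi-\chi\|_*.
\end{equation}
By (F1), $\sigma_0=\lim c_{2^k}/(-\lambda)^k$ exists and is positive. Put $\sigma_k=(-\lambda)^k\sigma_0$ and $g_k(z)=f^{2^k}(\sigma_kz)/\sigma_k$. Then $g_{k+1}=Rg_k$ and $\|g_k-g\|\le C\kappa^k$ for some $\kappa<1$. Since $\delta>9/2$, we may assume that $\kappa\delta\ge9/2$.

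\section{The forced map}

Consider $x_t=f(x_{t-1})+w_t$, where $w=(w_t)_{t\ge1}$ is a finite or infinite complex sequence. Let $|w|$ be the least number such that
\[
|w_t|\le|w|,\qquad|w_t-w_s|\le2^{-k}|w|\quad\text{whenever }t\equiv s\pmod{2^k}.
\]
Let $H_k[w]$ be the even polynomial that sends $x_0/\sigma_k$ to $x_{2^k}/\sigma_k$. A \emph{block} of level $k$ is a string $(w_{m2^k+1},\dots,w_{(m+1)2^k})$. We have $H_k[0]=g_k$. For consecutive blocks $v,v'$ of level $k$, we have $H_{k+1}[v,v']=R(H_k[v],H_k[v'])$.

\begin{lemma}\label{force}
There are $k_0$ and $r_0>0$ with the following property. Let $w$ have length $2^n$, $n\ge k_0$, and $|w|\le r_0\delta^{-n}$. Every block $v$ of level $k\in[k_0,n]$ satisfies $H_k[v]\in\mathcal V$ and $\|H_k[v]-g_k\|\le C\delta^k|w|$. Every block $(v,v')$ of level $k+1\in(k_0,n]$ satisfies
\begin{equation}\label{pseudo}
\|H_{k+1}[v,v']-RH_k[v]\|\le C(\kappa\delta)^k|w|.
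\end{equation}
If $\tilde w$ is another such forcing, then
\begin{equation}\label{sup}
\|H_n[w]-H_n[\tilde w]\|\le C9^n\max_t|w_t-\tilde w_t|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $k_0$ so that $g_k$ lies in the concentric half of $\mathcal V$ for $k\ge k_0$. At level $k_0$, the block map depends polynomially on the forcing, and lies in $\mathcal V$ if $r_0$ is small.

Suppose that all block maps of levels $k_0,\dots,k$ lie in $\mathcal V$. Two blocks of level $k$ differ termwise by at most $2^{-k}|w|$. By repeated use of (\ref{nine}), their maps differ by at most $C(9/2)^k|w|$. This gives (\ref{pseudo}). Let $d_k=\delta^{-k}\max_v\|H_k[v]-g_k\|_*$. By (\ref{del}),
\[
d_{k+1}\le(1+C\kappa^k+C\delta^kd_k)\,d_k+C\kappa^k|w|.
\]
As long as $\sum_{j\le k}\delta^jd_j\le1$, this yields $d_{k+1}\le C_1|w|$, with $C_1$ independent of $r_0$. The next sum is then at most $2C_1r_0$. For small $r_0$ it is at most 1, and the maps of level $k+1$ lie in $\mathcal V$. This closes the induction. Inequality (\ref{sup}) follows from (\ref{nine}).
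\end{proof}

\begin{lemma}\label{orbit}
Let $w$ be as in Lemma \ref{force}, with $n$ large, and let $x_0\in\sigma_nD$. Then
\begin{itemize}
\item[(a)] $|x_t-c_t|\le C2^{-n}$ for $0\le t\le2^n$;
\item[(b)] for $0<t<2^n$, ${\rm Re}\,x_t$ has the sign of $c_t$ and $|x_t|>1.5|\sigma_n|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t<2^n$ and $k\ge k_0$. Descending induction on $k$, using (\ref{dom}), shows that $x_t/\sigma_k\in D$ when $2^k$ divides $t$, and that $x_t/\sigma_k\in D'$ when $t$ is an odd multiple of $2^k$. The same holds for $c_t$.

Let $e_k$ be the maximum of $|x_t-c_t|/|\sigma_k|$ over these multiples of $2^k$. Then $e_n\le2$ and $e_k\le e_{k+1}/2+C\delta^k|w|$. As $\delta>2$, we get $e_{k_0}\le C2^{-n}$. At most $2^{k_0}$ further steps reach any other time, which proves (a).

If $t$ is an odd multiple of $2^k$ with $k\ge k_0$, then (b) follows from ${\rm Re}\,z>0.7$ on $D'$ and $0.7\alpha>1.5$. For the remaining $t$, $c_t$ is bounded away from 0, and (b) follows from (a).
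\end{proof}

The first paragraph of this proof shows that $c_{m2^n}\in\sigma_nD$ for all $m$. Applying (a) to these points with $w=0$, we find that $X$ is Lipschitz on $\Z_2$, that is, $|X|<\infty$. We may then restate (a), with a constant $C_2\ge2|X|$, as
\begin{equation}\label{shadow}
|x_t-X(s)|\le C_22^{-n}\quad\text{for all }s\equiv t\pmod{2^n}.
\end{equation}

We now show that, in the limit, a forcing acts only through one number.

\begin{proposition}\label{limit}
There are a bounded linear functional $L$ on the infinite sequences with $|w|<\infty$, an analytic family $G_\tau$, and $r_1>0$, such that $L(1)=1$ and
\[
H_n[\delta^{-n}w]\longrightarrow G_{L(w)}\quad\text{uniformly for }|w|\le r_1.
\]
Moreover $RG_\tau=G_{\delta\tau}$ and $G_\tau=g+\tau e+O(\tau^2)$, where $Ae=\delta e\ne0$.
\end{proposition}

\begin{proof}
Let $v_k(w)=\delta^{-k}\partial_\zeta H_k[\zeta w]|_{\zeta=0}$. By Lemma \ref{force}, $\|v_k(w)\|\le C|w|$ and
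\[
v_{k+1}(w)=\delta^{-1}Av_k(w)+O(\kappa^k|w|).
\]
The powers of $\delta^{-1}A$ converge to a projection of rank one. So $v_k(w)$ converges to a vector in its range, uniformly for bounded $|w|$.

The map $f+\zeta$ is conjugate by a dilation to $1-\mu(1+\zeta)x^2$. By the transversality in (F3), $e=\lim v_k(1)$ is therefore nonzero. Define $L$ by $\lim v_k(w)=L(w)e$, and choose $r_1\le r_0$ so that $|w|\le r_1$ implies $|L(w)|\le r_0$.

Fix $m\ge1$ and let $n\to\infty$. For $|w|\le r_0$, Lemma \ref{force} and Cauchy's estimate in $\zeta$ give
\[
H_{n-m}[\delta^{-n}w]=g+\delta^{-m}L(w)e+O(\delta^{-2m})+o(1).
\]
Take two pairs $(n,w)$ and $(n',w')$ with $L(w)=L(w')$. Over their last $m$ levels, both sequences of maps follow $R$ up to errors $o(1)$, by (\ref{pseudo}). By (\ref{del}) and Lemma \ref{force}, differences grow over these levels by a factor at most $C\delta^m$. Hence
\[
\|H_n[\delta^{-n}w]-H_{n'}[\delta^{-n'}w']\|\le C\delta^{-m}+o(1).
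\]
As $m$ is arbitrary, the limit exists uniformly and depends only on $L(w)$. The remaining claims follow by taking the constant forcing $w=\tau$.
\end{proof}

Up to dilation, $G_\tau$ parametrizes the local unstable manifold. For $\tau<0$ it is a limit of renormalizations of quadratic maps with parameter below $\mu$. So by (F3) it has the dynamics of a map $1-\mu'x^2$ with $\mu'<\mu$. There is one period-doubling value of $\tau$ for each large period $2^m$, and $R$ halves periods. These values therefore form a geometric sequence
\[
B=\{-\tau_*\delta^{-m}:m\ge0\}.
\]
For small $\tau<0$ outside $B$, all cycles of $G_\tau$ are hyperbolic and one is a sink.

\section{The phase lags}

A map whose partner is $j$ steps ahead on the attractor feels the forcing $\epsilon(X(t+j)-X(t))$. We therefore define
\[
a(j)=L\big(X(\cdot+j)-X\big),\qquad j\in\Z_2.
\]
This function is continuous, because $v_k(w)$ involves finitely many terms of $w$ and converges uniformly. Clearly $a(0)=0$.

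\begin{proposition}\label{sign}
We have $a(-1)=-2-\frac1{2\mu}$ and $-1-\frac52\mu\le a(1)\le-1-\mu$. In particular both are negative, and
\begin{equation}\label{ratio}
1<a(1)/a(-1)<2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The cone.} For a polynomial $V$, perturb $f$ to $f+\zeta V\circ f$, keeping the scales $c_{2^k}$ fixed. By the chain rule, the first-order change of $f_k$ is $V_k\circ f_k$, where $V_0=V$ and
\[
\lambda_kV_{k+1}(u)=|f_k'(h)|\,V_k(h)-V_k(-\lambda_ku),\qquad u\in[-\lambda_{k+1},1].
\]
Here $h\in[b_k,1]$ solves $f_k(h)=-\lambda_ku$. It increases with $u$ and exceeds $-\lambda_ku$. By Lemma \ref{shape}, $|f_k'(h)|$ is nondecreasing and greater than 1. So if $V_k$ is nonnegative and nondecreasing, so is $V_{k+1}$.

For $V=1$ we have $\delta^{-k}V_k\circ f_k\to e$. Thus $0\le e\le e(0)$ on $[-1,1]$, and $e(0)>0$. Evaluating $v_k(w)$ at 0 gives
\begin{equation}\label{sum}
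L(w)=\lim_{k\to\infty}\frac1{e(0)\delta^k\sigma_k}\sum_{t=1}^{2^k}w_t\,(f^{2^k-t})'(c_t).
\end{equation}
For $w_t=V(c_t)$ the sum equals $c_{2^k}V_k(1)$. Hence $L(V(c_t))\ge0$ whenever $V_1$ is nonnegative and nondecreasing.

\emph{Two identities.} If $w_t=u_t-f'(c_{t-1})u_{t-1}$ with $u$ Lipschitz on $\Z_2$, the sum in (\ref{sum}) telescopes to $u_{2^k}$. Since $\delta\lambda>1$, we get $L(w)=0$. The choices $u_t=1$ and $u_t=c_t$ give $w_t=1+2\mu c_{t-1}$ and $w_t=2-c_t$. Therefore
\[
L(c_{t-1})=-\frac1{2\mu},\qquad L(c_t)=2.
\]
This gives $a(-1)$, and also $a(1)=-1-\mu L(c_t^2)$. It remains to prove $1\le L(c_t^2)\le5/2$.

\emph{Two inequalities.} As a function of $h\in[b_0,1]$, $\lambda_0V_1$ equals
\[
q(h)=2\mu hV(h)-V(f(h)),\qquad\frac{q'(h)}{2\mu}=V(h)+hV'(h)+hV'(f(h)).
\]
We have $0.774<b_0<0.775$, $f(b_0)>0$ and $-0.41<f(h)<0.17$.

For $V=x^2-1$, we get $q'/2\mu\ge3h^2-0.82h-1>0$ and
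\[
q(b_0)=1-f(b_0)^2-2\mu b_0(1-b_0^2)>0.97-0.90>0.
\]
Hence $L(c_t^2)\ge1$.

For $V=(1-x)(x-\frac12)$, we have $V(h)\ge0>V(f(h))$. So $q>0$ and $q'/2\mu\ge h(3-2h-2f(h))>0$. Hence $0\le L(V(c_t))=\frac52-L(c_t^2)$.
\end{proof}

\section{The return maps}

We now return to (\ref{cml}). Take $I=[-\lambda-3\eta,1+\eta]$ with $\eta>0$ so small that $g(I)\subset{\rm int}\,I$ and $I\subset D\cap g(D)$. Choose convex neighbourhoods of $I$, symmetric about the real axis, such that
\[
D_1\Subset D_2\Subset D\cap g(D),\qquad g(D_1)\Subset D_2.
\]

Fix a level $n$ and phases $\theta_i\in\{1,\dots,2^n\}$. At time $s$, site $i$ is meant to be near $X(\theta_i+s)$. On its own clock $t=\theta_i+s$, its reference forcing is $\epsilon W^i$, where
\[
W^i_t=\sum_lM_{il}X(t+\theta_l-\theta_i)-X(t).
\]
Put $K=12C_2+2|X|$. Call a sequence $w$ of length $2^n$ \emph{admissible} for site $i$ if $|w_t-W_t^i|\le K2^{-n}$ for all $t$. Then $|w|\le2|X|+2K$. Since $|f'|\le3$ near $[-1,1]$, we have for large $n$:

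\begin{itemize}
\item[(A)] If $|x_l(s)-X(\theta_l+s)|\le2C_22^{-n}$ for all $l$, then the bracket in (\ref{cml}) is an admissible value of $w_t$ for $t\equiv\theta_i+s+1\pmod{2^n}$.
\end{itemize}

From now on $n\ge n_0$ and $\epsilon\delta^n\le r$, with $n_0$ large and $r$ small. The results of Section 4 then apply to $\epsilon w$ for admissible $w$, and $\phi=H_n[\epsilon w]$ is close to $g$. In particular $\phi(D)\supset D_2$, by Rouch\'e's theorem, and $\phi(I)\subset I$ if $w$ is real.

For $z\in D_2$, take an orbit with forcing $\epsilon W^i$, with $x_0\in\sigma_nD$ and $x_{2^n}=\sigma_nz$. Put $\Psi_i(z)=x_{\theta_i}$. By Lemma \ref{orbit}(b), $x_{\theta_i}$ is recovered from $x_{2^n}$ by taking square roots whose real parts have prescribed signs. So $\Psi_i$ is well defined, holomorphic, injective and real on the real axis. The same argument gives:

\begin{itemize}
\item[(B)] Let $w$ be admissible, with $w_t=W^i_t$ for $t>\theta_i$. If an orbit forced by $\epsilon w$ starts in $\sigma_nD$ and ends at $\sigma_nz$ with $z\in D_2$, then $x_{\theta_i}=\Psi_i(z)$.
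\end{itemize}

Let $\Psi=\Psi_1\times\dots\times\Psi_N$. We call $\Psi(I^N)$ the \emph{box} of level $n$ and phases $\theta$.

\begin{proposition}\label{return}
There is a real holomorphic map $T:D_1^N\to D_2^N$ with $T(I^N)\subset{\rm int}\,I^N$ and $F_\epsilon^{2^n}\circ\Psi=\Psi\circ T$. It satisfies
\[
T_i(z)=G_{\tau_i}(z_i)+o(1),\qquad\tau_i=\epsilon\delta^n\sum_lM_{il}\,a(\theta_l-\theta_i),
\]
as $n\to\infty$, uniformly in $z$, $N$, $M$, $\theta$ and $\epsilon\le r\delta^{-n}$. Along the orbit of $\Psi(z)$, $z\in I^N$,
\begin{equation}\label{track}
|x_i(s)-X(t)|\le C_22^{-n}\quad\text{for }t\equiv\theta_i+s\pmod{2^n}.
\end{equation}
Moreover $|x_i(s)|\le1.5|\sigma_n|$ exactly when $\theta_i+s\equiv0\pmod{2^n}$, and $x_i(2^n-\theta_i)=\sigma_n(z_i+o(1))$.
\end{proposition}

\begin{proof}
Give site $i$ the fictitious past that defines $\Psi_i(z_i)$. It starts at a point $\sigma_n\xi_i$ at time $-\theta_i$ and receives the reference forcing until time 0. After that it receives the true coupling term. Its first block of $2^n$ steps ends at time $2^n-\theta_i$, and a second block then begins.

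We prove by induction on $s\le2^n$ that all forcing values received up to time $s$ are admissible. Assume this for $s$, and complete the current block of each site with reference values. If the first block has ended, then (\ref{sup}) shows that it ended at $\sigma_nz_i'$ with
\[
z_i'=z_i+O(\epsilon\,9^n2^{-n})=z_i+O(\kappa^n).
\]
So in either case the current block starts in $\sigma_nD$. Then (\ref{shadow}) gives (\ref{track}) at time $s$, and (A) completes the step.

At time $2^n$, complete the second block with reference values, obtaining $w$, and put $T_i(z)=H_n[\epsilon w](z_i')$. By (\ref{sup}) and Proposition \ref{limit},
\[
T_i(z)=H_n[\epsilon W^i](z_i)+O(\kappa^n)=G_{\tau_i}(z_i)+o(1).
\]
This is close to $g(z_i)$, which gives the inclusions. By (B), $x_i(2^n)=\Psi_i(T_i(z))$. The map $T_i$ is a polynomial in $x_i(2^n)$, so it is holomorphic. For $z\in I^N$ the argument can be iterated, and the assertion on $|x_i(s)|$ follows from Lemma \ref{orbit}(b).
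\end{proof}

An orbit starting in a box thus determines its phases. Its period, if it has one, is a multiple of $2^n$. Two boxes of level $n$ can meet the same cycle only if their phases differ by a common shift modulo $2^n$. Such cycles lie in $[-1,1]^N$, by (\ref{track}) and $f\le1$.

\section{Multistability}

Let $\gamma=\log2/\log\delta$. Let $\Gamma=\{(x,f(x)):x\in X(\Z_2)\}$ be the copy of the Feigenbaum attractor with lag 1.

\begin{theorem}\label{T1}
Consider two coupled maps. For every sufficiently small neighbourhood $U$ of $\Gamma$ there are $c_U,C_U,\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$,
\[
c_U\,\epsilon^{-\gamma}\le\#\{\text{attracting cycles of $F_\epsilon$ contained in }U\}\le C_U\,\epsilon^{-\gamma}.
\]
The periods of these cycles lie between the same two bounds.
\end{theorem}

\begin{theorem}\label{T2}
Consider two coupled maps. For every $\Lambda$ there is $C_\Lambda$ such that, for all small $\epsilon>0$, the square $[-1,1]^2$ contains at most $C_\Lambda\epsilon^{-\gamma}$ attracting cycles of period at most $\Lambda\epsilon^{-\gamma}$.
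\end{theorem}

\begin{theorem}\label{T3}
There are $c,\epsilon_0>0$ such that, for every multiple $N$ of 4 and every $0<\epsilon<\epsilon_0$, the ring with $M_{i,i\pm1}=\frac12$ has at least $(c\,\epsilon^{-\gamma})^{N-1}$ sinks.
\end{theorem}

For the upper bounds, we first show that no attracting cycle misses the boxes.

\begin{lemma}\label{excl}
Let $\phi$ be $f$ on $[-1,1]$ or $g$ on $I$, and let $O$ be a neighbourhood of its set $J_m$. Every attracting cycle of a self-map of the square that is sufficiently $C^1$-close to $\phi\times\phi$ lies in $O\times O$.
\end{lemma}

\begin{proof}
Choose $m'\ge m$ so that $|(\phi^{2^{m'}})'|$ exceeds 4 on the cycles of period less than $2^m$, and is less than 3 on the central interval of $J_{m'}$. The second condition can be met by (F1) and $|g'|\le\alpha$.

Each coordinate of a cycle of the perturbed map is a periodic pseudo-orbit of $\phi$. It therefore stays near $J_{m'}$ or near one of finitely many repelling cycles. Suppose that the first coordinate leaves $O$. It then follows a repelling cycle of period less than $2^m$.

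If the second coordinate also follows a repelling cycle, the orbit is a source. Otherwise, sample the orbit every $2^{m'}$ steps, when the second coordinate is near the central interval. The derivatives between samples are close to matrices ${\rm diag}(u,v)$ with $|u|\ge4$ and $|v|\le3$. They preserve and expand a horizontal cone, so the cycle is unstable.
\end{proof}

\begin{lemma}\label{all}
For two coupled maps, with $r$ small and $n_0$ large, the following holds for all small $\epsilon$. If $n\ge n_0$ and $\epsilon\delta^n\le r$, every point of every attracting cycle lies in a box of level $n$.
\end{lemma}

\begin{proof}
We use the following criterion. Suppose that a cycle satisfies the hypothesis of (A) at all times, and that $x_i(s)\in\sigma_nI$ whenever $\theta_i+s\equiv0\pmod{2^n}$. Follow site $i$ from time $-\theta_i$ to time 0, and continue with the reference forcing. This block is real and admissible, so it ends in $\sigma_nI$. By (B), $x(0)$ lies in the box with phases $\theta$.

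For $n=n_0$ and small $\epsilon$, the criterion holds by Lemma \ref{excl} applied to $f$ with $m=n_0$. Indeed, the intervals of $J_{n_0}$ have length at most $|X|2^{-n_0}$, and the central one lies in the interior of $\sigma_{n_0}I$.

Now let $x(0)$ lie in a box of level $n$, with $\epsilon\delta^{n+1}\le r$. The return map is $C^1$-close to $g\times g$. By Lemma \ref{excl} with $m=1$, each $z_i$ is close to $[-\lambda,\lambda^2]\subset{\rm int}(-\lambda I)$ at every second return. By the last assertion of Proposition \ref{return}, $x_i(s)\in\sigma_{n+1}I$ on one residue class modulo $2^{n+1}$. This defines a lift of $\theta_i$. Estimate (\ref{track}) at level $n$ gives the hypothesis of (A) at level $n+1$, so the criterion applies.
\end{proof}

The next lemma allows us to treat every small $\epsilon$, including bifurcation values.

\begin{lemma}\label{flip}
Let $\tau_1,\tau_2<0$ be small and not both in $B$. Every real holomorphic map close enough to $G_{\tau_1}\times G_{\tau_2}$ on $D_1^2$ has an attracting cycle in $I^2$. The number and periods of its attracting cycles in $I^2$ are bounded, uniformly over such maps.
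\end{lemma}

\begin{proof}
The chain recurrent set of the product is finite, and all cycles of a nearby map lie close to it. Pass to an even iterate that fixes this set pointwise with nonnegative multipliers. Near a hyperbolic point, the only cycle is its continuation, which has the same stability. Near a point with one neutral and one expanding direction, all cycles are unstable, by the cone argument above.

The remaining case has one neutral and one contracting direction. As $G_\tau$ is close to $g$, it has negative Schwarzian derivative. So the iterate has the form $u\mapsto u-\beta u^3+O(u^4)$, with $\beta>0$, in the neutral direction. By the centre manifold theorem \cite{Ioo}, the nearby cycles of a perturbation lie on an attracting curve, where the map is $C^3$-close to this one.

On a fixed small interval, the reduced map is increasing, moves both endpoints inwards and has negative third derivative. It thus has between one and three fixed points, and no other cycles. At one of them the displacement changes sign from positive to negative, and this point is attracting.

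Finally, the product of the two nonrepelling cycles consists either of sinks or of points of this last type.
\end{proof}

In the three proofs below, $n$ is defined by $r/\delta<\epsilon\delta^n\le r$. Then $2^n$ is comparable to $\epsilon^{-\gamma}$. For two maps we choose the time origin so that $\theta\equiv(0,j)\pmod{2^n}$. Different lags $j$ modulo $2^n$ give different cycles.

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{sign}, there is a compact neighbourhood $Z$ of 1 in $\Z_2$ on which $a(j)$ and $a(-j)$ are negative, with ratio in $(1,2)$. The pairs
\[
(t\,a(j),\,t\,a(-j)),\qquad t\in[r/\delta,r],\quad j\in Z,
\]
form a compact set. It misses $B\times B$, because ratios of elements of $B$ are powers of $\delta$. Proposition \ref{return}, Lemma \ref{flip} and compactness now apply. For small $\epsilon$, each box with lag in $Z$ meets at least one and at most $C$ attracting cycles, with periods between $2^n$ and $C2^n$.

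By (\ref{track}), a cycle with lag $j$ stays within $C2^{-n}$ of the sequence $(X(s),X(s+j))$. For a suitable $k=k(U)$ and small $\epsilon$, the $2^{n-k}$ lags $j\equiv1\pmod{2^k}$ therefore lie in $Z$ and give cycles in $U$. This is the lower bound.

Conversely, an attracting cycle in $U$ meets a box of level $n$, by Lemma \ref{all}. Its lag $j$ is such that $(0,X(j))$ is close to $\Gamma$, so $X(j)$ is close to $X(1)$. For small $U$ and $\epsilon$ this forces $j\in Z$. Hence there are at most $C2^n$ such cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{all}, it suffices to bound, for each of the $2^n$ lags, the number of periodic points of $T$ in $I^2$ of bounded period. The fixed points of any given iterate of $G_{\tau_1}\times G_{\tau_2}$ are isolated in a complex neighbourhood of $I^2$. The sum of their multiplicities bounds the number of fixed points in $I^2$ of the same iterate of any nearby holomorphic map. Proposition \ref{return} and compactness in $(\tau_1,\tau_2)$ give a uniform bound.
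\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $t=\epsilon\delta^n$. For the phase pattern $1,2,1,2,\dots$, the parameters $\tau_i$ take the two values $t\,a(\pm1)$. For the pattern $1,1,2,2,\dots$, they take the values $t\,a(\pm1)/2$. By (\ref{ratio}), the ratio of a value of the first kind to one of the second lies in $(1,4)$, so it is not a power of $\delta$. Hence for each $t\in[r/\delta,r]$, one of the two patterns avoids $B$. By compactness it does so with a margin independent of $t$.

Since $a$ is continuous, there is a $k$, independent of $N$ and $\epsilon$, with the following property. If arbitrary multiples of $2^k$ are added to the phases of the good pattern, all $\tau_i$ remain in a fixed compact set of negative numbers disjoint from $B$.

On this compact set we can choose a common integer $P$ and a radius $\rho'$ such that $G_\tau^P$ maps the disc of radius $\rho'$ around a point of its sink into the concentric disc of radius $\rho'/4$. We can also arrange that the intermediate images stay in a compact subset of $D_1$. The error in Proposition \ref{return} is uniform in $N$. So for $\epsilon<\epsilon_0$, $T^P$ maps the product of these discs into the concentric polydisc of radius $\rho'/2$.

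By the Earle--Hamilton theorem \cite{EH}, $T^P$ has a unique fixed point there, with multipliers inside the unit circle. By uniqueness it is real. Fixing $\theta_1$ and varying the other phases gives $2^{(n-k)(N-1)}$ distinct sinks.
\end{proof}

Proposition \ref{return} also accounts for one of the fits in \cite{CFV}. There, the least coupling that stabilizes an orbit of period $2^p$ with odd lag was found to satisfy $\log\epsilon\approx-1.535p-1.547$. The scaling variable $\epsilon\delta^n$ gives the slope $-\log\delta\approx-1.541$.

Three questions remain open. The constants in the theorems are not explicit. We have proved $a(j)<0$ only near $j=\pm1$. And our upper bounds do not cover cycles outside $U$ whose periods are much larger than $\epsilon^{-\gamma}$, such as might arise on the invariant circles seen in \cite{CFV}. None of these affects the main conclusion: \emph{at the Feigenbaum point, $k$ attracting cycles coexist for every coupling $0<\epsilon\le c\,k^{-\log\delta/\log2}$.}

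\end{document}
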